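\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath, amsfonts}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{cor*}{Corollary}
\newtheorem*{rem*}{Remark}
\renewcommand{\proofname}{\bf Proof}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\K{\mathcal{K}}
\def\eps{\varepsilon}

\title{Positivity of integrated random walks without regular variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60G50, 60G51, 60F99}
\keywords{Integrated random walk, persistence, one-sided exit probability, risk process, local asymptotics}

\begin{document}

\begin{abstract}
Let $p_N$ be the probability that the partial sums of a centered random walk $S_n$ are positive up to time $N$. With no assumption on the tails of $S_1$, we prove that $p_N/\Pi(N)$ converges, where $\Pi$ is a function given by an explicit Laplace transform. The limit is positive exactly when $\sum_n \P\{S_1>\E|S_n|\}<\infty$, so the sharp asymptotics of $p_N$ needs neither a scaling limit nor any regularity of the left tail. We evaluate the limit for right-exponential and right-continuous walks, which gives the constant in Vysotsky's theorem in closed form. Under the summability condition we also show that attraction to a stable law is necessary for regular variation of $p_N$ with a negative index, and in that case we find the asymptotics of $p_{N-1}-p_N$.
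\end{abstract}

\maketitle

\section{Introduction}
\subsection{The problem}
Let $X,X_1,X_2,\dots$ be i.i.d.\ random variables with $\E X=0$ and $\mu:=\E|X|>0$. Put $S_n:=X_1+\dots+X_n$ and $A_n:=S_1+\dots+S_n$, with $S_0=A_0=0$, and define
$$\tau:=\min\{k\ge1:A_k\le0\},\qquad p_N:=\P\{\tau>N\}.$$
The probability that the walk $S_n$ itself stays positive is described by the Sparre-Andersen formula. That formula needs no regularity of the tails, gives the constant in the asymptotics, and yields a necessary and sufficient condition for regular variation. We ask how much of this picture survives for the {\it integrated random walk} $A_n$.

\subsection{The background}
Sinai~\cite{Sinai} found that $p_N\asymp N^{-1/4}$ for the simple random walk. The first sharp result is due to Vysotsky~\cite{Vys}. Call the walk {\it right-exponential} if $X$ has an exponential law given $X>0$, and {\it right-continuous} if $X$ is integer-valued and $X\le1$. Denote by $\mathcal D(\alpha)$ and $\mathcal{DN}(\alpha)$ the domains of attraction and of normal attraction of $\alpha$-stable laws. Theorem~1 of \cite{Vys} concerns walks of these two types with $X\in\mathcal{DN}(\alpha)$, $1<\alpha\le2$, for which the series $\sum_n n^{-1}(\P\{S_n>0\}-1/\alpha)$ converges. It states that
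\begin{equation}\label{vys}
p_N\sim C_\alpha N^{-\theta},\qquad \theta:=\frac12-\frac1{2\alpha}.
\end{equation}
The constant $C_\alpha$ is expressed there through the law of a bivariate stable meander. For right-exponential walks of finite variance it is located within a factor of two. Donderwinkel and Kolesnik~\cite{DK}, who computed related constants for bridges of the simple walk, suggested looking for a more explicit description of it.

Dembo, Ding and Gao~\cite{DDG} decomposed the tilted sequence $A_k+ku$ at its extremum and integrated over $u$. They proved that $p_N\lesssim(\E|S_N|/N)^{1/2}$ for every centered walk, and obtained the matching lower bound when $X$ is bounded above or has finite variance. Denisov and Wachtel~\cite{DW} constructed a harmonic function for the killed chain $(A_n,S_n)$ and proved $p_N\sim CN^{-1/4}$ when $\E|X|^{2+\delta}<\infty$. Their constant is given in terms of this function.

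In continuous time, McKean~\cite{McKean} solved the problem for integrated Brownian motion. Profeta and Simon~\cite{PS} found the exponent for all integrated stable processes, and it differs from $\theta$ when there are positive jumps. See Berger, B\'ethencourt and Tardif~\cite{BBT} for a recent account. All the sharp results listed here rest on a self-similar scaling limit.

\subsection{Results and organization of the paper}
Define
$$\psi(\lambda):=\E\bigl(e^{-\lambda|X|}-1+\lambda|X|\bigr).$$
This is an increasing bijection of $[0,\infty)$, and we denote its inverse by $\varphi$. We will see that there is a continuous non-increasing function $\Pi>0$ such that
\begin{equation}\label{Pi}
\widehat\Pi(q):=\int_0^\infty e^{-qt}\Pi(t)\,dt=\Bigl(2\mu\int_0^q\varphi(x)\,dx\Bigr)^{-1/2},\qquad q>0.
\end{equation}
Our main result covers all centered walks.

\begin{theo}\label{SHARP}
For every non-degenerate centered random walk, the limit
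$$\varkappa:=\lim_{N\to\infty}\frac{p_N}{\Pi(N)}$$
exists and is finite. It is positive if and only if
\begin{equation}\label{H}
\sum_{n=1}^\infty\P\{X>\E|S_n|\}<\infty.\tag{H}
\end{equation}
\end{theo}

Condition \eqref{H} holds whenever $\E(X^+)^2<\infty$, however heavy or irregular the left tail is. For $X\in\mathcal{DN}(\alpha)$ with $1<\alpha\le2$, it means $\E(X^+)^\alpha<\infty$. For the two classes considered in \cite{Vys} we compute the limit.

\begin{theo}\label{CONST}
If a centered walk is right-exponential, then $\varkappa=\sqrt2\,\P\{X>0\}$. If it is right-continuous, then
$$\varkappa=\sqrt{2\P\{X=1\}}\;e^{-\Lambda/2},\qquad \Lambda:=\sum_{n=1}^\infty\frac1n\P\{S_n=0,\ A_n\in n\Z\}.$$
\end{theo}

Since \eqref{Pi} can be solved for $\varphi$, Theorem~\ref{SHARP} gives both \eqref{vys} and its converse.

\begin{cor*}
Assume \eqref{H} and let $1<\alpha\le2$. Then $p_N$ is regularly varying with index $-\theta$ if and only if $X\in\mathcal D(\alpha)$, and in this case
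\begin{equation}\label{RV}
p_N\sim\frac{\varkappa}{\Gamma(1-\theta)}\sqrt{\frac{1-\theta}{\mu N\varphi(1/N)}}.
\end{equation}
Further, $N^\theta p_N$ has a finite positive limit if and only if $X\in\mathcal{DN}(\alpha)$. The limit is
$$C_\alpha=\frac{\varkappa\, b^{1/(2\alpha)}}{\Gamma(1-\theta)}\sqrt{\frac{1-\theta}{\mu}},$$
where $b=\frac12\E X^2$ for $\alpha=2$, and $b=\frac{\Gamma(2-\alpha)}{\alpha-1}\lim\limits_{x\to\infty}x^\alpha\P\{X<-x\}$ for $\alpha<2$.
\end{cor*}

\begin{rem*}
For a right-exponential walk with variance $\sigma^2$ we get
$$C_2=\sqrt{\frac38}\cdot\frac{2^{1/4}}{\pi}\,\Gamma\Bigl(\frac14\Bigr)\sqrt{\frac\sigma\mu}\;\P\{X>0\},$$
while \cite{Vys} places the first factor in $[\frac12,1]$. For Sinai's simple walk, $C_2=\sqrt3\,2^{-5/4}e^{-\Lambda/2}/\Gamma(3/4)$, and $\Lambda$ is the constant $\lambda$ of \cite{DK}.
\end{rem*}

The last result is the local form of \eqref{vys}. Its counterpart for the walk $S_n$ is due to Vatutin and Wachtel~\cite{VW}. No aperiodicity is assumed.

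\begin{theo}\label{LOCAL}
If \eqref{H} holds and $X\in\mathcal D(\alpha)$ for some $1<\alpha\le2$, then
$$\P\{\tau=N\}\sim\theta\,p_N/N.$$
\end{theo}

Two questions are not settled here. When \eqref{H} fails, we prove only that $p_N=o(\Pi(N))$. We also do not know whether a local form of Theorem~\ref{SHARP} holds for an irregular left tail.

In Sec.~\ref{SEC RISK} we show that $\Pi$ is the exact persistence probability of an integrated risk process. Sec.~\ref{SEC NON SHARP} uses the decomposition of \cite{DDG} to express a quadratic form in the persistence probabilities through a macroscopic functional of the walk. That functional can be compared with its analog for the risk process even if neither process has a scaling limit. In Sec.~\ref{SEC SHARP} we prove a ratio limit theorem, which turns this one relation into the asymptotics of $p_N$, and then derive Theorem~\ref{CONST} and the corollary. Theorem~\ref{LOCAL} is proved in Sec.~\ref{SEC LOCAL}.

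The constants $c,C$, and those implied by $\lesssim$ and $\asymp$, depend only on the law of $X$ unless we indicate otherwise. Functions of $u>0$ are extended by zero to $u\le0$.

\section{The integrated risk process}\label{SEC RISK}
\subsection{Scaling functions}
Put
$$a(t):=\frac1{\varphi(1/t)},\quad \ell(u):=\frac1{\psi(1/u)},\quad r(t):=\sqrt{\frac{a(t)}t},\quad G(u):=\sqrt{\frac{\ell(u)}u}.$$
The functions $a$ and $\ell$ are mutually inverse, and $G(a(t))=1/r(t)$. The ratio $\psi(\lambda)/\lambda$ increases from $0$ to $\mu$, and $\psi(\lambda)/\lambda^2$ decreases. Hence $r(t)\to0$ as $t\to\infty$, $G\ge\mu^{-1/2}$ on $(0,\infty)$, and for $K\ge1$,
\begin{equation}\label{scal}
\begin{gathered}
K\le\frac{\ell(Ku)}{\ell(u)}\le K^2,\qquad K^{1/2}\le\frac{a(Kt)}{a(t)}\le K,\\
K^{-1/4}\le\frac{r(Kt)}{r(t)}\le1,\qquad 1\le\frac{G(Ku)}{G(u)}\le K^{1/2}.
\end{gathered}
\end{equation}
These inequalities will be used without mention.

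For a random variable $\xi$ put $\gamma_\xi(u):=\E\min(\xi^2/u^2,|\xi|/u)$, so that $\gamma_X(u)\asymp1/\ell(u)$. Let $M$ be a walk with centered steps $\xi$, or a compensated compound Poisson process of unit rate with jumps $\xi$. Truncate the jumps at the level $u$, apply Doob's $L^2$ inequality to the small ones and the triangle inequality to the large ones. This gives
\begin{equation}\label{trunc}
\E\sup_{s\le t}|M_s|\le2u\Bigl(\sqrt{t\gamma_\xi(u)}+t\gamma_\xi(u)\Bigr).
\end{equation}
The same truncation shows that for a bounded stopping time $\sigma$,
\begin{equation}\label{stopped}
\P\Bigl\{\max_{k\le\sigma}|S_k|>u\Bigr\}\lesssim\frac{\E\sigma}{\ell(u)}.
\end{equation}
Klass~\cite{Klass} proved that $\E|S_n|$ lies within absolute constant factors of the root $u$ of $n\gamma_X(u)=1$. Together with \eqref{trunc}, this yields
\begin{equation}\label{klass}
2\E S_n^+=\E|S_n|\asymp\E\max_{k\le n}|S_k|\asymp a(n).
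\end{equation}
In particular, \eqref{H} {\it is equivalent to} $\E\ell(X)<\infty$.

\subsection{An exact formula}
Let $\mathcal N_t$ be a Poisson process of unit rate, independent of the walk. Consider the centered risk process
$$L_t:=\mu t-\sum_{i\le\mathcal N_t}|X_i|.$$
It has no positive jumps, and $\E e^{\lambda L_t}=e^{t\psi(\lambda)}$. Put
$$\mathcal A_t:=\int_0^tL_s\,ds,\qquad T:=\inf\{t>0:\mathcal A_t<0\},\qquad Y^L_t:=\sup_{0<s\le t}\Bigl(-\frac{\mathcal A_s}s\Bigr),$$
and from now on {\it define} $\Pi(t):=\P\{T\ge t\}$.

\begin{prop}\label{RISK}
The function $\Pi$ satisfies \eqref{Pi}, and $\Pi\asymp r$. Moreover,
\begin{gather}
\Pi(s)-\Pi(t)\le\sqrt{1-s/t}\;\Pi(s),\qquad 0<s<t,\label{holder}\\
2\E Y_t^L=\mu\int_0^t\Pi(s)\Pi(t-s)\,ds\asymp a(t).\label{contact}
\end{gather}
\end{prop}

As in \cite{McKean,PS}, we identify the exit law through the Green function of the free process. The proof of \eqref{contact} is a continuous version of the argument in \cite{DDG}. The contact set that appears in it is familiar from the work of Bertoin~\cite{Burgers} on the Burgers equation.

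\begin{proof}
{\it The Laplace transform.} Fix $q>0$ and put $\lambda_q:=\varphi(q)$. For $\Re\lambda\ge0$ let
$$J(\lambda):=\int_{\lambda_q}^\lambda(\psi(x)-q)\,dx,\qquad\text{so that}\qquad J(0)=\int_0^q\varphi(x)\,dx.$$
Since $\psi'(\lambda)=\mu-\E|X|e^{-\lambda|X|}$, Taylor's formula at $\lambda_q$ gives
$$J'(\lambda)=\mu(\lambda-\lambda_q)(1-k_1(\lambda)),\qquad J(\lambda)=\frac\mu2(\lambda-\lambda_q)^2(1-k_2(\lambda)),$$
where
$$k_j(\lambda):=\frac j\mu\int_0^1(1-v)^{j-1}\,\E|X|e^{-|X|(v\lambda+(1-v)\lambda_q)}\,dv.$$
Each $k_j$ is the Laplace transform of a positive measure on $(0,\infty)$ of mass less than one. Put $\omega(\lambda):=(\lambda-\lambda_q)\sqrt{1-k_2(\lambda)}$. Then $\mu\omega^2=2J$ and $\mu\omega\omega'=\psi-q$. Expanding in powers of $k_2$, we get
\begin{equation}\label{nu}
\omega'(\lambda)=\frac{1-k_1(\lambda)}{\sqrt{1-k_2(\lambda)}}=1-\int_{(0,\infty)}e^{-\lambda y}\nu(dy)
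\end{equation}
for a finite signed measure $\nu$. Note that $\omega(0)<0$ and $\omega'(0)=q/\sqrt{2\mu J(0)}$.

On the imaginary axis $\Re\psi\le0$, hence $\mu|\Re\omega\,\Im\omega|=|\Im J|\ge q|\lambda|$ there. Also $|\omega|\le2(|\lambda|+\lambda_q)$. By continuity and $\omega(0)<0$, it follows that $\sup_{\lambda\in i\R}\Re\omega(\lambda)<0$. Thus
$$F(s,\lambda):=\frac1\mu\int_0^\infty\exp\Bigl(y\omega(\lambda)-\frac{sy^2}{2\mu}\Bigr)dy,\qquad s,\lambda\in i\R,$$
is bounded. Differentiating under the integral sign, we find
$$s\,\partial_\lambda F-(\psi-q)F=-\omega'\int_0^\infty\partial_y\exp\Bigl(y\omega-\frac{sy^2}{2\mu}\Bigr)dy=\omega'.$$
Integrate this equation along the line $\lambda-st$, $t\ge0$, and use that $F$ is bounded:
\begin{equation}\label{F}
F(s,\lambda)=\int_0^\infty\omega'(\lambda-st)\exp\Bigl(\int_0^t(\psi(\lambda-sv)-q)\,dv\Bigr)dt.
\end{equation}

Let $R$ be the $q$-resolvent of the Markov process $Z_t:=(x+yt+\mathcal A_t,\,y+L_t)$, which starts at $(x,y)$. Consider the signed initial measure
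$$\beta:=\delta_{(0,0)}-\int\delta_{(0,-y)}\,\nu(dy).$$
For the process started at $(0,y)$,
$$\E e^{-sZ^{(1)}_t+\lambda Z^{(2)}_t}=e^{(\lambda-st)y}\exp\int_0^t\psi(\lambda-sv)\,dv.$$
So \eqref{nu} and \eqref{F} say that $F(s,\lambda)=\int e^{-sx+\lambda y}\,\beta R(dx,dy)$. By its definition, $F(\cdot,\lambda)$ is, for each $\lambda$, the Fourier transform of a complex measure carried by $[0,\infty)$. Therefore $\beta R$ vanishes on the half-plane $D:=\{x<0\}$.

Let $\zeta_k$ be the first point of a Cox process with intensity $k\mathbf 1_D(Z_t)$, and put $g_k(z):=\E_ze^{-q\zeta_k}$. The Feynman--Kac identity $g_k=R\bigl(k\mathbf 1_D(1-g_k)\bigr)$ shows that $\int g_k\,d\beta=0$. As $k\to\infty$, the time $\zeta_k$ converges in law to the entrance time of $Z$ into $D$, because $Z^{(1)}$ is continuous. This time is $T$ when $Z$ starts at the origin, and it is zero when $Z$ starts at $(0,-y)$ with $y>0$. Hence $\E e^{-qT}=\nu(0,\infty)=1-\omega'(0)$. Thus $\widehat\Pi(q)=\omega'(0)/q$, which is \eqref{Pi}.

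{\it The order of $\Pi$.} Since $\varphi$ is concave, \eqref{Pi} gives $\widehat\Pi(1/t)\asymp tr(t)$. By monotonicity, $\Pi\lesssim r$. Then $\widehat\Pi(1/t)\le C\eps^{3/4}tr(t)+t\Pi(\eps t)$, and a small fixed $\eps$ gives $\Pi\gtrsim r$.

{\it Proof of \eqref{holder}.} The function $\varphi$ is the Laplace exponent of the first passage subordinator of $L$, see \cite[Ch.~VII.1]{Bertoin}. Hence $\int_0^1\varphi(qv)\,dv$ is a Bernstein function of $q$, and by \eqref{Pi}, $\sqrt q\,\widehat\Pi(q)$ is completely monotone. But $\sqrt{\pi q}\,\widehat\Pi(q)$ is the Laplace transform of
$$t\mapsto t^{-1/2}-\E\bigl[(t-T)^{-1/2};\,T<t\bigr],$$
so this function is non-negative a.e. For a.e.\ $t$ and all $s<t$ we obtain
$$t^{-1/2}\ge t^{-1/2}\,\P\{T<s\}+(t-s)^{-1/2}\,\P\{s\le T<t\}.$$
This is \eqref{holder}, and it extends to all $t$ by monotonicity. In particular, $\Pi$ is continuous.

{\it Proof of \eqref{contact}.} Let $\mathcal C$ be the set of continuity points $s\in(0,t)$ of $L$ at which the tangent to the graph of $\mathcal A$ stays weakly below this graph on $[0,t]$. By time reversal and independence of increments, $\P\{s\in\mathcal C\}=\Pi(s)\Pi(t-s)$.

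For all but countably many $y$, the function $\mathcal A_s-ys$ has a unique minimizer on $[0,t]$. It is an interior point exactly when $-Y^L_t<y<L_t+Y'$, where $Y'$ is the copy of $Y_t^L$ built from the reversed process. At an interior minimizer $L_{s-}\le y\le L_s$, so $s\in\mathcal C$ and $L_s=y$. Conversely, each $s\in\mathcal C$ is a minimizer for $y=L_s$. Since $L$ has slope $\mu$ between its jumps, integration over $y$ gives $\mu|\mathcal C|=Y^L_t+Y'+L_t$. It remains to take expectations and use $\Pi\asymp r$.
\end{proof}

\section{Decomposition at the minimum and non-sharp asymptotics of $p_N$}\label{SEC NON SHARP}
\subsection{Tilted paths}
For $u\in\R$, consider the path
$$b_0:=0,\qquad b_k:=ku+A_{k-1},\qquad v_k:=b_{k+1}-b_k=u+S_k.$$
We write $\P_u$ to indicate its initial slope $u$. For $n\ge1$ put
$$Y_n:=\max_{1\le k\le n}\Bigl(-\frac{A_{k-1}}k\Bigr)\ge0,\qquad h_n(u):=\P_u\{b_1,\dots,b_n>0\}=\P\{Y_n<u\}.$$
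The function $h_n(u)$ is non-decreasing in $u$ and non-increasing in $n$. Also, $p_n=\E h_n(X)$, and $h_n(u)\ge p_n$ for $u>0$.

We will use two symmetries. First, $(b_{k+j}-b_k)_{j\ge0}$ is a path of the same kind, with initial slope $v_k$ and steps $X_{k+1},X_{k+2},\dots$ Second, so is the {\it reversed path} $(b_{k-j}-b_k)_{0\le j\le k}$, with initial slope $w:=-v_{k-1}=-u-S_{k-1}$ and steps $X_{k-1},\dots,X_1$. The change of variables
$$(u,X_1,\dots,X_{k-1})\mapsto(w,X_{k-1},\dots,X_1)$$
preserves the measure $du\otimes\P$.

Define the symmetric form
$$B(f,g):=\E\int_\R f(w)g(X-w)\,dw.$$
The identity below is essentially contained in \cite{DDG}. The inequality is its version for blocks of steps.

\begin{lem}\label{DDG}
For $n\ge2$, $1\le m\le n/2$ and $y>0$,
\begin{gather}
\sum_{k=1}^{n-1}B(h_k,h_{n-k})=2\E Y_n,\label{ddg}\\
\frac n{3m}\,h_n(y)^2\,\E(S_m-2y)^+\le2\E Y_n.\label{block}
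\end{gather}
\end{lem}

\begin{proof}
Let $\mathcal E$ be the event that $\min(b_0,\dots,b_n)$ is attained at neither $0$ nor $n$. It occurs if and only if $-S_{n-1}-Y_n'<u<Y_n$, where $Y_n'$ is the copy of $Y_n$ built from $X_{n-1},\dots,X_1$. The last terms in the two maxima show that $Y_n+Y_n'+S_{n-1}\ge0$. Hence $\int\P_u(\mathcal E)\,du=2\E Y_n$.

For $k\ge1$ with $k+m\le n$, let $\mathcal E_{k,m}\subset\mathcal E$ be the event that $b_i>b_k$ for $0\le i<k$ and $b_i>b_{k+m-1}$ for $k+m\le i\le n$. By the two symmetries,
$$\int\P_u(\mathcal E_{k,m})\,du=\E\int h_k(w)\,h_{n-k-m+1}(S_m-w)\,dw\ge h_n(y)^2\,\E(S_m-2y)^+.$$
The events $\mathcal E_{k,1}$ partition $\mathcal E$ apart from ties, which occur for finitely many $u$ once the steps are fixed. This gives \eqref{ddg}. On $\mathcal E_{k,m}$ all minimizers lie in $[k,k+m-1]$. So these events are disjoint for $k=m,2m,\dots$, and there are $[n/m]-1\ge n/(3m)$ of them. This gives \eqref{block}.
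\end{proof}

\subsection{Comparison with the risk process}
\begin{lem}\label{COMP}
Assume \eqref{H}. Then $\E Y_n\sim\E Y_n^L$. If $\E X^2=\infty$, then also $\gamma_{X^+}(u)=o(1/\ell(u))$ as $u\to\infty$.
\end{lem}

\begin{proof}
The function $s^{-1}\int_0^sS_{[v]}\,dv$ is monotone between consecutive integers. Hence $Y_n$ is the same functional of $(S_{[s]})_{s\le n}$ as $Y_n^L$ is of $(L_s)_{s\le n}$. This functional is Lipschitz in the uniform norm. If $\E X^2<\infty$, both processes, rescaled diffusively, converge to the same Brownian motion, and their suprema are bounded in $L^2$. The claim follows in this case.

Let $\E X^2=\infty$, so that $\ell(u)=o(u^2)$. By \eqref{scal}, $\ell(u)\min(x^2/u^2,x/u)\le\ell(x)$ for all $x>0$. Since $\E\ell(X)<\infty$, dominated convergence gives $\ell(u)\gamma_{X^+}(u)\to0$.

The process $L_s-S_{\mathcal N_s}=\mu s-2\sum_{i\le\mathcal N_s}X_i^+$ is a compensated compound Poisson process. So \eqref{trunc} with $u=a(n)$ gives $\sup_{s\le n}\E|L_s-S_{\mathcal N_s}|=o(a(n))$. Next, $a(x)\le a(\sqrt n)(1+x/\sqrt n)$, hence by \eqref{klass}, for $s\le n$,
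$$\E|S_{\mathcal N_s}-S_{[s]}|\lesssim\E\,a(|\mathcal N_s-[s]|)\lesssim a(\sqrt n)=o(a(n)).$$
Finally,
$$|Y_n-Y_n^L|\le\sup_{s\le\eps n}\bigl(|S_{[s]}|+|L_s|\bigr)+\frac1{\eps n}\int_0^n|L_s-S_{[s]}|\,ds.$$
By \eqref{trunc} and the estimates above, the expectation of the right-hand side is at most $(C\sqrt\eps+o(1))a(n)$. Since $\E Y_n^L\asymp a(n)$, the lemma follows.
\end{proof}

\subsection{Weak asymptotics}
The next statement provides the domination needed in Sec.~\ref{SEC SHARP}. It also settles Theorem~\ref{SHARP} when \eqref{H} fails, because $\Pi\asymp r$.

\begin{prop}\label{WEAK}
For every centered walk, $h_n(u)\lesssim r(n)G(u)$ for all $n\ge1$ and $u>0$. If \eqref{H} holds, then $p_n\asymp r(n)$, and $h_n(u)\asymp r(n)G(u)$ for $0<u\le a(n)$. If \eqref{H} fails, then $p_n=o(r(n))$.
\end{prop}

\begin{proof}
{\it The upper bound.} It suffices to consider $u\ge1$. By \eqref{klass}, we can choose an integer $m\asymp\ell(u)$ with $\E S_m^+\ge3u$. If $m\le n/2$, then \eqref{block} and $\E Y_n\lesssim a(n)$ give
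$$h_n(u)^2\lesssim\frac{a(n)}n\cdot\frac mu\asymp r(n)^2G(u)^2.$$
If $m>n/2$, then $r(n)G(u)=r(n)/r(\ell(u))\gtrsim1$, and the bound is trivial. In particular, $p_n\le h_n(1)\lesssim r(n)$.

{\it From $p_{2n}$ to $h_n$.} We claim that for every $\delta>0$ there is a $c_\delta>0$ such that
\begin{equation}\label{lift}
p_{2n}\ge\delta r(n)\quad\Longrightarrow\quad h_n(u)\ge c_\delta\, r(n)G(u)\ \text{ for }0<u\le a(n).
\end{equation}
Take $m\le n$, and put $M:=\max_{k\le m}|S_k|$ and
$$g(x,y):=\P\{x+jy+A_j>0\text{ for }1\le j\le n\}.$$
By the Markov property, $p_{2n}\le\E[g(mM,M);\,\tau>m]$.

Choose $K_0\ge1$ such that $\P\{M\le K_0a(m)\}\ge1/2$ for all $m$. If the initial slope is $2y$ and $M\le y$, then $v_0,\dots,v_m\ge y$. Hence $g(my,y)\le2h_n(2y)$ for $y\ge K_0a(m)$. Further, $\E(\tau\wedge m)=\sum_{k<m}p_k\lesssim mr(m)$, so \eqref{stopped} gives
$$\P\{\tau>m,\ M>Ka(m)\}\lesssim r(m)/K,\qquad K\ge1.$$
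Split the expectation according to the dyadic size of $M$ and apply the upper bound. Uniformly in $K\ge K_0$,
\begin{align*}
p_{2n}&\lesssim r(m)h_n(2Ka(m))+\sum_{j\ge0}\frac{r(m)}{2^jK}\,h_n(2^{j+2}Ka(m))\\
&\lesssim r(m)h_n(2Ka(m))+K^{-1/2}r(n).
\end{align*}
If $p_{2n}\ge\delta r(n)$ and $K=K(\delta)$ is large, we get $h_n(2Ka(m))\gtrsim\delta r(n)G(a(m))$ for all $m\le n$. By monotonicity, this proves \eqref{lift} for $u\ge2Ka(1)$. For smaller $u$, use $h_n(u)\ge p_{2n}$.

{\it The case where \eqref{H} fails.} Suppose that $p_{2n}\ge\delta r(n)$ for infinitely many $n$. For these $n$, \eqref{ddg} and \eqref{lift} give
$$r(n)^2\gtrsim B(h_n,h_n)\ge\E\Bigl[\frac{X^+}3h_n(X/3)^2\Bigr]\gtrsim c_\delta^2\,r(n)^2\,\E[\ell(X);\,X\le a(n)].$$
Then $\E\ell(X)<\infty$, a contradiction. Thus $p_n=o(r(n))$.

{\it The case where \eqref{H} holds.} We adapt the finite variance argument of \cite{DDG}. Apply \eqref{ddg} with $n=Km$, where $K\ge2$ is an integer. The terms with $k<m$ add up to at most $\sum_{k<m}B(h_k,h_{m-k})=2\E Y_m$, and so do those with $n-k<m$. Hence
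$$2\E Y_{Km}\le4\E Y_m+Km\,B(h_m,h_m).$$
By Lemma~\ref{COMP} and \eqref{contact}, $\E Y_m\asymp a(m)$ for large $m$. So a large fixed $K$ gives $B(h_m,h_m)\gtrsim r(m)^2$. On the other hand,
$$B(h_m,h_m)\le\E\bigl[X^+h_m(X)^2\bigr]\le y\,h_m(y)^2+Cr(m)^2\,\E[\ell(X);\,X>y].$$
Therefore $h_m(y)\gtrsim r(m)$ for a large fixed $y$. Choose $j$ with $\P\{X\ge y/j\}>0$. Then $p_m\ge\P\{X\ge y/j\}^j\,h_m(y)\gtrsim r(m)$, and \eqref{lift} completes the proof.
\end{proof}

\section{Sharp asymptotics of $p_N$}\label{SEC SHARP}
Throughout this section we assume \eqref{H}.

\subsection{Proof of Theorem~\ref{SHARP}}
Consider the normalized generating functions
$$H_q(u):=\frac1{\widehat\Pi(q)}\sum_{n=1}^\infty e^{-qn}h_n(u).$$
In Step 1 we show that their limit points as $q\to0$ are invariant under a certain kernel and have a prescribed value of the form $B$. Steps 2 and 3 show that only one function has these properties. Step 4 is a Tauberian argument.

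{\it Step 1.} By Proposition~\ref{WEAK} and $\Pi\asymp r$, we have $H_q\lesssim G$ and $\liminf_{q\to0}H_q\gtrsim G$. By Helly's theorem, any sequence $q\to0$ has a subsequence along which $H_q$ converges at every point to a non-decreasing function $V\asymp G$.

It follows from \eqref{ddg}, Lemma~\ref{COMP} and \eqref{contact} that
\begin{equation}\label{Ygen}
\widehat\Pi(q)^2B(H_q,H_q)=2\sum_{n\ge1}e^{-qn}\,\E Y_n\sim\mu\,\widehat\Pi(q)^2,\qquad q\to0.
\end{equation}
Since $B(G,G)\le\E\ell(X)<\infty$, dominated convergence gives
\begin{equation}\label{BVV}
B(V,V)=\mu.
\end{equation}

Define the events $\mathcal M_k:=\{0<b_k\le b_j\text{ for }1\le j\le k\}$ and the kernel
$$\K f(u):=\sum_{k=1}^\infty\E_u[f(v_k);\,\mathcal M_k],\qquad u>0.$$
Its first term is $\E f(u+X)$. Decomposing at the last minimizer of $b_1,\dots,b_n$, we get
$$h_n(u)=\P_u(\mathcal M_n)+\sum_{k=1}^{n-1}\E_u[h_{n-k}(v_k);\,\mathcal M_k].$$
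For $n\ge2$, on $\mathcal M_n$ we have $b_n\le u$ and $v_{n-1}\le0$. Choose $j$ with $\P\{X\le-u/j\}>0$. If the next $j$ steps are at most $-u/j$, then $b_{n+j}\le0$. Hence
$$\P\{X\le-u/j\}^j\,\P_u(\mathcal M_n)\le h_n(u)-h_{n+j}(u),$$
and $\sum_n\P_u(\mathcal M_n)<\infty$. As $\widehat\Pi(q)\to\infty$, we arrive at
$$H_q(u)=\sum_{k=1}^\infty e^{-qk}\,\E_u[H_q(v_k);\,\mathcal M_k]+o(1).$$
Fatou's lemma gives $\K V\le V$. Hence $\K G<\infty$, and now dominated convergence gives
\begin{equation}\label{inv}
\K V(u)=V(u)\quad\text{for all }u>0.
\end{equation}

{\it Step 2.} We show that any two limit points $V_1,V_2$ agree a.e. The argument follows the classical proof that a recurrent chain has only one invariant measure. The role of recurrence is played by the following claim: {\it if $U$ is non-decreasing, $0\le U\lesssim G$ and $\K U\le U$, then $\K U=U$ a.e.}

To prove it, put $\mathcal U(x):=\int_0^xU(u)\,du$. This function is convex on $\R$, and $\E\,\mathcal U(R+X)<\infty$ for all $R$ because $xG(x)\lesssim\ell(x)$. Write $\K U(u)=\E U(u+X)+\K_2U(u)$, and let $\sigma:=\min\{k:b_k<0\}$.

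For $k\ge2$, reversal at time $k$ turns $\mathcal M_k$ into $\{\sigma=k\}$, which forces $w\ge0$. It turns $v_k$ into $X_k-w$, with $X_k$ independent of the reversed path. Also $\sigma<\infty$ a.s., since $\P_w\{\sigma>n\}\le h_n(w+1)\to0$. Therefore
$$\int_0^\infty\K_2U(u)\,du=\int_0^\infty\E U(X-w)\sum_{k\ge2}\P_w\{\sigma=k\}\,dw=\E\,\mathcal U(X).$$
On the other hand, by Jensen's inequality,
$$\int_0^R\bigl(U(u)-\E U(u+X)\bigr)du=\mathcal U(R)-\E\,\mathcal U(R+X)+\E\,\mathcal U(X)\le\E\,\mathcal U(X).$$
Subtracting and letting $R\to\infty$, we get $\int_0^\infty(U-\K U)\,du\le0$, which proves the claim.

Apply the claim to $U=\min(V_1,cV_2)$ for all rational $c>0$. For a.e.\ $u$ we then have the following. If $V_1(u)\le cV_2(u)$, then $\K(V_1-U)(u)=0$, and so $V_1(u+X)\le cV_2(u+X)$ a.s. The same holds with both inequalities reversed. Thus, for a.e.\ $u$, the ratio $\rho:=V_1/V_2$ satisfies $\rho(u+X)=\rho(u)$ a.s.\ on $\{X>0\}$. By Fubini's theorem, there is an $x>0$ such that $\rho(u+x)=\rho(u)$ for a.e.\ $u>0$.

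By monotonicity of $V_1$ and $V_2$, for every $j\ge1$,
$$\frac{\operatorname{ess\,sup}\rho}{\operatorname{ess\,inf}\rho}\le\frac{(V_1V_2)((j+1)x)}{(V_1V_2)(jx)}.$$
The product $V_1V_2$ grows at most polynomially, so the infimum over $j$ of the right-hand side is one. Hence $\rho$ is a.e.\ constant, and the constant is one by \eqref{BVV}.

{\it Step 3.} The law of $X$ may have atoms, so we need $V_1=V_2$ everywhere. Put $W:=|V_1-V_2|$. Monotone functions that agree a.e.\ have the same one-sided limits, hence
$$W(u)\le V_2(u+)-V_2(u-).$$
Let $s:=\sup W/V_2<\infty$, and suppose that $s>0$. By \eqref{inv} we have $\K W\ge W$. So the function $f:=sV_2-W\ge0$ satisfies $f(u)\ge\K f(u)\ge\E f(u+X)$.

Choose $x>0$ with $\eta:=\P\{x\le X\le2x\}>0$, and fix $k\ge1$. By the definition of $s$, there is a $u_0$ with $f(u_0)\le\frac s2\eta^kV_2(u_0)$. We can then choose successively $u_i\in[u_{i-1}+x,u_{i-1}+2x]$ with $f(u_i)\le f(u_{i-1})/\eta$. For $1\le i\le k$,
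$$W(u_i)=sV_2(u_i)-f(u_i)\ge\frac s2V_2(u_0).$$
Adding up the jumps of $V_2$ at these points, we get $V_2(u_0+2kx+1)\ge\frac{ks}2V_2(u_0)$. But $V_2\asymp G$ implies $V_2(u+y)\lesssim\sqrt{1+y}\,V_2(u)$ uniformly in $u,y>0$. This is a contradiction for large $k$.

Thus $H_q$ converges pointwise to a single function $V$. Since $p_n=\E h_n(X)$ and $\E G(X)<\infty$,
\begin{equation}\label{gen}
\sum_{n\ge1}e^{-qn}p_n\sim\varkappa\,\widehat\Pi(q),\qquad\text{where }\varkappa:=\E V(X)\in(0,\infty).
\end{equation}

{\it Step 4.} Consider the functions
$$f_N(t):=\frac{p_{\lceil Nt\rceil}}{\Pi(N)},\qquad g_N(t):=\frac{\Pi(Nt)}{\Pi(N)}.$$
They are non-increasing and bounded by $C\max(1,t^{-1/4})$. So any sequence of $N$'s has a subsequence along which they converge pointwise, say to $f$ and $g$. By \eqref{gen} and dominated convergence, $f$ and $\varkappa g$ have the same Laplace transform, hence $f=\varkappa g$ a.e. By \eqref{holder}, $g$ is continuous at $1$, and $g(1)=1$. Since $f$ is monotone, $f(1)=\varkappa$. This means that $p_N/\Pi(N)\to\varkappa$. \qed

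\subsection{Proof of Theorem~\ref{CONST}}
{\it Case 1: the walk is right-exponential.} Let $\P\{X>x\}=pe^{-\lambda x}$ for $x\ge0$. Then
$$\mu=2p/\lambda,\qquad\varkappa=p\lambda\widehat V(\lambda),\qquad B(V,V)=p\lambda\widehat V(\lambda)^2,$$
where $\widehat V$ is the Laplace transform of $V$. So \eqref{BVV} reads $\varkappa^2=2p^2$.

{\it Case 2: the walk is right-continuous.} Put $\bar p_n:=\P\{A_1,\dots,A_n\ge0\}$, with $\bar p_0=1$. Repeat the proof of \eqref{ddg}, summing over $u\in\Z$ and decomposing at the last minimizer $k$ of $b_0,\dots,b_n$. We have $0<k<n$ if and only if $-S_{n-1}-Y_n'<u\le Y_n$. For such a $k$, the integers $w=-v_{k-1}$ and $v_k=X_k-w$ satisfy $w\ge0$ and $v_k\ge1$. This forces $w=0$ and $X_k=1$. Since $\P\{X=1\}h_j(1)=p_j$, we obtain
\begin{equation}\label{lattice}
\sum_{k=1}^{n-1}\bar p_{k-1}\,p_{n-k}=2\E Y_n+O(1).
\end{equation}

Now compare $\bar p_n$ with $p_n$. Put
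$$d_n:=\P\{A_1,\dots,A_n\ge0,\ A_n=S_n=0\},\qquad d_n':=\P\{A_1,\dots,A_n\ge0,\ A_n=0\},$$
with $d_0=1$. The $d_n'$ are summable, because $d_n'\,\P\{X<0\}\le\bar p_n-\bar p_{n+1}$. If $A_{k-1}\ge0=A_k<A_{k+1}$, then $S_k=0$ by right-continuity. So decomposing at the last zero of $A$ gives
$$\bar p_n=\sum_{k=0}^{n-1}d_k\,p_{n-k}+d_n'.$$
Pass to generating functions here and in \eqref{lattice}. By \eqref{Ygen} and \eqref{gen},
$$\varkappa^2\sum_{k\ge0}d_k=\mu=2\P\{X=1\}.$$

It remains to show that $\sum_kd_k=e^\Lambda$. For the simple walk this is the formula of \cite{DK}, and we use the same idea of cyclic shifts. Let $\Psi_k$ be the value of $A$ at the $k$th return of $S$ to zero. The sequence $\Psi_k$ is a random walk. Between consecutive returns, $A$ first increases and then decreases, where either phase may be absent. Hence
$$\sum_{k\ge0}d_k=\sum_{k\ge0}\P\{\Psi_1,\dots,\Psi_k\ge0,\ \Psi_k=0\}=\exp\sum_{k\ge1}\frac1k\P\{\Psi_k=0\}.$$
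The last equality is the mass at zero in the Spitzer--Baxter identity, see \cite[Ch.~XII and XVIII]{Feller}.

Put $Z_n(y):=\#\{1\le j\le n:S_j=y\}$. The series in the exponent equals $\sum_n\E[1/Z_n(0);\,S_n=A_n=0]$. On $\{S_n=0\}$, a cyclic shift of the steps by $j$ turns $A_n$ into $A_n-nS_j$ and $Z_n(0)$ into $Z_n(S_j)$. Averaging over $j$, we see that the $n$th term is $n^{-1}\P\{S_n=0,\ Z_n(A_n/n)\ge1\}$. A right-continuous bridge visits every integer between its minimum and its maximum. So $Z_n(A_n/n)\ge1$ if and only if $A_n\in n\Z$. \qed

\subsection{Proof of the corollary}
We use Karamata's Tauberian theorem and the monotone density theorem, see \cite[Sec.~1.7]{BGT}. By Theorem~\ref{SHARP} and \eqref{Pi}, the sequence $p_N$ is regularly varying with index $-\theta$ if and only if $\int_0^q\varphi$ is regularly varying at zero with index $2-2\theta=1+1/\alpha$. This holds if and only if $\psi$ is regularly varying at zero with index $\alpha$. In this case $2\int_0^q\varphi\sim q\varphi(q)/(1-\theta)$, which yields \eqref{RV}. In particular, $N^\theta p_N$ has a finite positive limit if and only if $\psi(\lambda)\sim b\lambda^\alpha$ for some $b>0$.

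For $\alpha=2$, regular variation of $\psi$ means that $\E[X^2;|X|\le x]$ is slowly varying. For $\alpha<2$, it means that $\P\{|X|>x\}$ is regularly varying with index $-\alpha$, and then
$$\psi(1/x)\sim\frac{\Gamma(2-\alpha)}{\alpha-1}\,\P\{|X|>x\},$$
see \cite[Sec.~8.1]{BGT}. In the latter case $\P\{X>x\}=o(\P\{|X|>x\})$ by Lemma~\ref{COMP}, so the tails are balanced. These are the criteria for $X\in\mathcal D(\alpha)$, and their pure power versions are the criteria for $X\in\mathcal{DN}(\alpha)$. \qed

\section{Local asymptotics}\label{SEC LOCAL}
Let $X\in\mathcal D(\alpha)$ with $1<\alpha\le2$. Write $a_n:=a(n)$, and let $\chi$ be the characteristic function of $X$. We recall some standard facts. The processes $S_{[n\cdot]}/a_n$ converge weakly to a strictly stable process $\mathcal Z$. The variables $S_n/a_n$ are uniformly integrable. For some $t_0>0$,
$$d(t):=1-|\chi(t)|^2\asymp\psi(|t|),\qquad|t|\le t_0.$$

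Our plan is to show that $\P\{\tau=N\}$ varies little when $N$ changes by $o(N)$. Lattice effects do not interfere, because the area moves by about $a_N$ in the step that crosses zero.

\subsection{Crossing probabilities}
Define
$$c_k(x,y):=\P\{y+S_k<x+ky+A_k\le0\}.$$
This is the probability that the sequence $x+jy+A_j$ is positive at $j=k-1$ and non-positive at $j=k$.

\begin{lem}\label{CROSS}
{\rm (a)} For every $\eta>0$ and $k\ge k_0(\eta)$, uniformly in $j_0,x\in\R$ and $y\ge0$,
$$\P\Bigl\{\Bigl|\sum_{j=1}^k(j_0+j)X_j-x\Bigr|\le y\Bigr\}\le\frac Ck\Bigl(\eta+\frac y{a_k}\Bigr),$$
where $C$ does not depend on $\eta$.

{\rm (b)} For large $k$ and all $x,y$, we have $kc_k(x,y)\lesssim1+y^-/a_k$. If $k'\sim k\to\infty$, then for every $K>0$,
$$\sup_{x\in\R,\ y\ge-Ka_k}k\,|c_k(x,y)-c_{k'}(x,y)|\to0.$$
\end{lem}

\begin{proof}
We first show that for any $K>0$, $k\ge k_0(K)$, $|\xi|\le Kk$ and $t\in\R$,
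\begin{equation}\label{cf}
\prod_{j=1}^k|\chi(t_j)|\le Ce^{-c\min(|\xi|,k)},\qquad t_j:=t+\frac{j\xi}{ka_k},
\end{equation}
with $c,C$ independent of $K$. We have $|\chi|\le e^{-d/2}$ and $d(s-s')\le2d(s)+2d(s')$. So for any integer $l\le k/2$,
$$\sum_{j=1}^kd(t_j)\ge\frac12\sum_{j=1}^{k-l}\bigl(d(t_j)+d(t_{j+l})\bigr)\ge\frac k8\,d\Bigl(\frac{l\xi}{ka_k}\Bigr).$$
If $3\le|\xi|\le t_0a_k$, take $l=[k/2]$. The right-hand side is then at least $ck\psi(|\xi|/(3a_k))\ge c|\xi|/3$. If $|\xi|>t_0a_k$, we can choose $l$ with $l|\xi|/(ka_k)\in[t_0/4,t_0]$, because $|\xi|/(ka_k)\le K/a_k\to0$. The right-hand side is then at least $ck$. This proves \eqref{cf}.

By Esseen's inequality \cite[Ch.~1]{Petrov}, the probability that a random variable falls in a given interval of length $h$ is at most $Ch$ times the integral of the modulus of its characteristic function over $[-1/h,1/h]$. With $h=\eta a_k$ and \eqref{cf}, this gives (a).

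To prove (b), note that a crossing requires $|x+ky+A_k|\le y^-+|S_k|$. Split the steps into two halves with sums $S'$ and $S''$. On the event $|S'|\ge|S''|$, bound $|S_k|$ by $2|S'|$, condition on the first half, and apply (a) with $\eta=1$ to the second half. Treat the other event symmetrically. By uniform integrability, for large $k$ and all $R\ge0$,
\begin{equation}\label{tail}
k\,\P\{y+S_k<x+ky+A_k\le0,\ |S_k|\ge Ra_k\}\le\epsilon(R)\Bigl(1+\frac{y^-}{a_k}\Bigr),
\end{equation}
where $\epsilon(R)$ is bounded and tends to zero as $R\to\infty$. The choice $R=0$ gives the first claim.

For the second claim we need a local limit theorem, which we obtain by the smoothing method of Stone~\cite{Stone}. The vector $(\int_0^1\mathcal Z_t\,dt,\mathcal Z_1)$ has an integrable characteristic function, and hence a continuous density $g$. Put $g(\pm\infty,\cdot):=0$. Suppose that $z_k/(ka_k)\to z\in[-\infty,\infty]$. We claim that, vaguely,
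\begin{equation}\label{llt}
k\,\P\Bigl\{\frac{A_k-z_k}{a_k}\in ds,\ \frac{S_k}{a_k}\in dv\Bigr\}\to g(z,v)\,ds\,dv.
\end{equation}
Indeed, let $f$ be continuous and integrable, with a compactly supported Fourier transform $\tilde f$. Then
$$k\,\E f\Bigl(\frac{A_k-z_k}{a_k}\Bigr)e^{itS_k/a_k}=\frac1{2\pi}\int\tilde f\Bigl(\frac\xi k\Bigr)e^{-i\xi z_k/(ka_k)}\prod_{j=1}^k\chi\Bigl(\frac t{a_k}+\frac{j\xi}{ka_k}\Bigr)d\xi.$$
By \eqref{cf} and dominated convergence, this tends to $\iint f(s)e^{itv}g(z,v)\,ds\,dv$. For infinite $z$ we also use the Riemann--Lebesgue lemma. Taking $f(s)=f_0(s)e^{it's}$ with a fixed $f_0>0$ and applying the continuity theorem, we get \eqref{llt}.

Now let $x$ and $y\ge-Ka_k$ depend on $k$ in an arbitrary way. Passing to a subsequence, assume that $y/a_k\to y_*\in[-K,\infty]$. If $y_*=\infty$, then $kc_k$ and $kc_{k'}$ tend to zero by \eqref{tail}, since a crossing requires $S_k<-y$. Otherwise, assume in addition that $-(x+ky)/(ka_k)\to z\in[-\infty,\infty]$. The same limits hold with $k'$ in place of $k$. By \eqref{llt}, the parts of $kc_k$ and $kc_{k'}$ that come from $|S_k|<Ra_k$ and $|S_{k'}|<Ra_{k'}$ both converge to
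$$\int_{-R}^R(y_*+v)^-g(z,v)\,dv.$$
The remaining parts are small for large $R$ by \eqref{tail}.
\end{proof}

\subsection{Proof of Theorem~\ref{LOCAL}}
Put $\Delta_N:=\P\{\tau=N\}$. By the corollary, $p_N$ is regularly varying with index $-\theta$. We first prove that
\begin{equation}\label{osc}
\Delta_M-\Delta_N=o(p_N/N)\quad\text{whenever }M\sim N\to\infty.
\end{equation}
Fix $\delta\in(0,1/8)$, and put $n:=[(1-\delta)N]$ and $k:=N-n$. Define
$$D_M:=\P\{\tau>n,\ A_{M-1}>0\ge A_M\}=\E[c_{M-n}(A_n,S_n);\,\tau>n].$$
The event $\{\tau>n\}$ is increasing in the steps, so Harris' inequality gives
$$\E\Bigl[1+\frac{S_n^-}{a_k};\,S_n<-Ka_k,\ \tau>n\Bigr]\le p_n\,\E\Bigl[1+\frac{S_n^-}{a_k};\,S_n<-Ka_k\Bigr].$$
The last expectation tends to zero as $K\to\infty$, uniformly in large $N$. Together with Lemma~\ref{CROSS}(b), this yields $D_M-D_N=o(p_N/N)$.

The difference $D_M-\Delta_M$ is the probability that $n<\tau<M$ and $A_{M-1}>0\ge A_M$. On this event $S_j>0$ for some $j\in(n,M)$, while $S_M<A_M\le0$. Therefore
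$$|A_M|\le\Omega:=\max_{n\le j\le M}|S_M-S_j|.$$
Neither $\Omega$ nor the event $\{\tau>N/2\}$ depends on the steps with indices in $(N/2,3N/4]$. Apply Lemma~\ref{CROSS}(a) to these steps, with $\eta=\sqrt\delta$. Since $\E\Omega\lesssim\sqrt\delta\,a_N$, for large $N$ we get
$$0\le D_M-\Delta_M\lesssim\frac{p_{[N/2]}}N\Bigl(\sqrt\delta+\frac{\E\Omega}{a_N}\Bigr)\lesssim\sqrt\delta\,\frac{p_N}N.$$
The same holds for $M=N$. As $\delta$ is arbitrary, \eqref{osc} follows.

By a diagonal argument, \eqref{osc} implies that
$$\zeta(\eps):=\limsup_{N\to\infty}\ \max_{N\le M\le(1+\eps)N}\frac{N|\Delta_M-\Delta_N|}{p_N}\to0\quad\text{as }\eps\to0.$$
Sum $\Delta_M$ over $N<M\le(1+\eps)N$ and use the regular variation of $p_N$:
$$\limsup_{N\to\infty}\Bigl|\frac{N\Delta_N}{p_N}-\frac{1-(1+\eps)^{-\theta}}\eps\Bigr|\le\zeta(\eps).$$
Letting $\eps\to0$ completes the proof. \qed

\end{document}
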